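# Estimating the disorder of a random spring network from acoustic emission arrival times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acoustic emission (AE) of a loaded brittle solid carries information about its disorder. Senapati, Banerjee and Rajesh used record statistics of AE to select the disorder parameter of a random spring network. Their estimate depends on the lattice spacing, assumes that amplitudes measure avalanche sizes, and has no error bound. Here we remove these three restrictions for the same lattice, with linear springs, continuous loading and the full elastic interaction. For $N$ springs whose thresholds have a power-law lower tail of exponent $m$, as in the Weibull law, the arrival times of two suitably chosen hits determine $m$ with error $O((\ln N/N)^{1/3})$. No estimator beats $N^{-1/3}$ over this class, even if it is given every threshold. For normal thresholds of relative width $\Delta\asymp(\ln N)^{-1/2}$, three hit counts determine $\Delta$ with polynomially small error. We also prove, for $m\ge1$, that the $k$-th record occurs at strain $N^{-1/(mk)+o(1)}$, so the early records confound disorder with system size. All results are analytical and asymptotic in $N$.

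## 1. Introduction

A heterogeneous solid under tension accumulates many small fractures before it fails, and each emits an elastic pulse. Random spring networks describe this process by giving every spring a random failure threshold [1–3]. The width of the threshold distribution, together with the system size, decides whether damage is diffuse or localised [4]. A predictive model therefore needs this width as an input, and AE is a natural source for it.

The arrival of AE hits has been used to infer Weibull parameters of fibre bundles [5], and Weibull curves have been fitted to hit counts in bulk materials [6]. Such fits treat hits as independent failures. Independent-event approximations also describe damage near cracks in lattices with weak disorder [7], and machine learning has been used to recover disorder in other crackling systems [8]. In an elastic network, however, each failure changes the load on every other spring, through a dipolar field that is not absolutely summable [9]. We know of no error bound for a disorder estimate in this setting.

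Record-breaking avalanches offer another signature. Their waiting times peak before failure in granular models, fibre bundles and spring networks [10–12]. Senapati, Banerjee and Rajesh [13] found in simulations that these waiting times are sensitive to disorder, and matched them to tensile tests on epoxy to select $\Delta=0.275$. They identified AE amplitudes with avalanche sizes, and observed that refining the lattice has an effect similar to raising the disorder.

Can the disorder be recovered without knowing either the lattice size or the relation between amplitude and damage? In the present work we show that it can. We first bound the effect of elastic interactions on the number of hits, and derive the coupling between size and disorder in the records (Theorem 1). Our main result is an estimator that uses arrival times alone (Theorem 2), with a rate that is optimal up to a logarithm (Theorem 3). Theorem 4 treats the normal thresholds of Ref. [13].

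The estimator is a quantile ratio in the spirit of Pickands [14], and the lower bound follows Hall and Welsh [15]. The scale $N^{-1/(mk)}$ is known for clusters of $k$ breaks in composites with local load sharing [16]. Our contribution is to establish these statements for avalanches in the interacting elastic network.

## 2. Model and details of analysis

### 2.1 Model description

We use the lattice of Refs. [1,13]. The nodes are the integer points of $[0,L_x]\times[0,L_y]$, with aspect ratio in a fixed range, and $L=\min(L_x,L_y)$. Each unit plaquette carries four edge springs and two diagonal springs of equal stiffness. It also carries eight torsional springs, one for each angle between an edge and a diagonal. Edge springs joining the same nodes are merged, so boundary edges have half the stiffness of interior ones.

Below, *spring* means extensional spring, and $N\asymp L^2$ is their number. An *element* is an extensional or torsional spring, and $d(i,j)$ is the distance between elements.

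For a displacement $u$, let $Du$ list the linearised elongations and angle changes, each multiplied by the square root of its stiffness. Then $\|Du\|^2=\sum_PW_P(u)$, where the quadratic form $W_P$ of plaquette $P$ vanishes only on infinitesimal rigid motions.

The sides are free. On the top and bottom rows, the *grips*, only the vertical displacement is imposed. Let $U$ be the space of displacements with $u_y=0$ on the grips. Let $\Gamma$ be the orthogonal projector onto $DU$, and $\Pi=1-\Gamma$.

Choose $\nu$ so that $u^0=(-\nu x,y)$ minimises $W_P$ at unit vertical strain. Then $|\nu|<1$, and we assume $\nu\ne0$ (Ref. [13] has $\nu=0.26$). The plaquettes exert only vertical forces, which cancel off the grips. Thus $\sigma^0=Du^0$ satisfies $\Gamma\sigma^0=0$.

A broken spring is removed with its torsional springs, at most five elements in all. Let $J=J(B)$ be the elements removed with a set $B$ of springs. The equilibrium state at applied strain $\epsilon$ is $\epsilon\sigma(B)$, where

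$$\sigma(B)=\sigma^0-\Pi q,\qquad \operatorname{supp}q\subset J,\qquad \Pi_{JJ}\,q=\sigma^0_J. \tag{1}$$

Indeed, this field vanishes on $J$, is orthogonal to $DU$, and equals the compatible field $\sigma^0+\Gamma q$ off $J$. It is unique, being the projection of $\sigma^0$ orthogonal to $\Pi\mathbb R^J$.

An intact spring $e$ has strain $\epsilon g_e(B)$, where $g_e(B)$ is a fixed positive multiple of $\sigma_e(B)$. The values $g_e=g_e(\emptyset)$ are $1$, $(1-\nu)/2$ and $-\nu$ for vertical, diagonal and horizontal springs. We write $g_e^+=\max(g_e,0)$ and $g_*=\min_e|g_e|>0$.

### 2.2 Modelling the failure of springs

The thresholds $t_e$ are independent, with distribution function $F$ and density $p$ on $(0,\infty)$. Springs with $t_e\le0$ are removed before loading.

The strain rises continuously until a spring, the *initiator*, reaches its threshold and is removed. At fixed strain the network then equilibrates, all overstrained springs are removed, and this is repeated until none is left. The removed springs form one *burst*, or AE hit. Almost surely each burst has one initiator. Let $n(\epsilon)$ count the bursts in $(0,\epsilon]$, and let $\epsilon_k$ be the strain of the $k$-th burst.

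We consider the normal law and the class $\mathcal F$ of laws with $F(0)=0$ and

$$p(x)=m\lambda^{-m}x^{m-1}[1+r(x)],\qquad |r(x)|\le(x/\lambda)^m\quad(0<x\le\lambda). \tag{2}$$

This class contains the Weibull laws and the power laws of Refs. [4,12]. Smaller $m$ means stronger disorder.

Throughout, $N$ is large and "w.h.p." means with probability tending to one. Constants $C,c>0$ may depend on the stiffness ratio, the range of aspect ratios and parameters held fixed, but not on $N$.

### 2.3 Load redistribution

The first lemma bounds the range of the interaction, up to the boundary. Its proof adapts the difference-quotient method of elliptic regularity.

**Lemma 1.** *For every element $i$ and $R\ge1$,*

$$\sum_{j:\,d(i,j)\ge R}\Gamma_{ij}^2\le CR^{-2},\qquad \sum_j|\Gamma_{ij}|\le C\ln N.$$

*Proof.* Since $\sum_j\Gamma_{ij}^2\le1$, it suffices to treat $C\le R\le L/4$. Let $\varphi$ be supported at distance at least $R$ from $i$, and write $\Gamma\varphi=Du$ with $u\in U$. Then $u$ is force-free near $i$. If a grip is nearby, reflect $u$ in it, with $u_x$ even and $u_y$ odd. The extension is force-free on the grip too. We may thus work in a rectangle $Q$ around $i$, with sides of order $R$, lying in a vertical strip and touching at most one free side. There $\sum_{P\subset Q}W_P(u)\le2\|\varphi\|^2$.

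Under bilinear interpolation, $W_P(u)$ is comparable to $\int_P|\operatorname{sym}\nabla u|^2$, since both vanish exactly on rigid motions. Korn's inequalities [17] therefore hold with $\nabla$ denoting finite differences:

$$\min_{r\text{ rigid}}\|\nabla(v-r)\|_Q^2\le C\sum_{P\subset Q}W_P(v),\qquad \|\nabla v\|_Q^2\le C\sum_{P\subset Q}W_P(v)+CR^{-2}\|v\|_Q^2.$$

After subtracting a rigid motion, $\|\nabla u\|_Q\le C\|\varphi\|$.

Let $v$ be force-free, and let $\chi$ be a cutoff with $|\nabla\chi|\le C/R$ that need not vanish on the free side. Expanding $\chi$ about its value at one corner of $P$ gives

$$|W_P(\chi v)-W_P(v,\chi^2v)|\le CR^{-2}\|v\|_P^2.$$

The bilinear terms sum to zero by force balance. Hence $\|\nabla v\|$ on a smaller rectangle is at most $C\|v\|_Q/R$. The strip is invariant under vertical shifts, so this applies to $\partial_yu$ and $\partial_y^2u$. After shrinking $Q$ by a fixed factor,

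$$\|\nabla\partial_yu\|\le CR^{-1}\|\varphi\|,\qquad \|\nabla\partial_y^2u\|\le CR^{-2}\|\varphi\|.$$

Off the free side, force balance is a nine-point equation satisfied by all affine fields. On fields independent of $y$ its operator is $A_0\partial_x^2$, with $A_0$ positive definite. The remainder annihilates functions of $x$ and linear functions of $y$, so it is a combination of the differences $\partial_x\partial_y$ and $\partial_y^2$ in the stencil. Thus $\partial_x^2u$ is bounded by nearby values of $\nabla\partial_yu$, and $\partial_x^2\partial_yu$ by those of $\nabla\partial_y^2u$. For $w=\nabla u$ we obtain

$$\|w\|+R\|\nabla w\|+R^2\|\partial_x\partial_yw\|\le C\|\varphi\|.$$

The inequality $\max f^2\le C\sum[R^{-1}f^2+R(\partial f)^2]$, used once in each direction, gives $|(\Gamma\varphi)_i|\le C\|\varphi\|/R$. Duality yields the first claim. The second follows by Cauchy–Schwarz on dyadic annuli. ∎

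A few failures may detach a node, which makes $\Pi_{JJ}$ singular. The next lemma shows that this is harmless.

**Lemma 2.** *For each $\ell$ there is $c>0$ such that, if $|J|\le\ell$, every nonzero eigenvalue of $\Pi_{JJ}$ is at least $c$.*

*Proof.* Let $z$ be supported in $J$, and put $\tau^2=\langle z,\Pi z\rangle$. Then $\tau=\|z-Du\|$ for some $u\in U$. Cover all plaquettes containing elements of $J$ by rectangles of bounded size. Surround each by a frame one plaquette thick, clipped at the boundary, merging rectangles until the framed rectangles are disjoint.

Each frame is edge-connected and contains no element of $J$. On it, $u$ is therefore within $C\tau$ of a rigid motion $r$. If the rectangle touches a grip, the frame contains two grip nodes, and $r$ can be taken to be a horizontal translation. Set $v=u-r$ on each rectangle and $v=0$ elsewhere. Then $v\in U$ and $\|z-Dv\|\le C\tau$.

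In finite dimension, the distance to the intersection of two subspaces is at most a constant times the sum of the distances to them. Apply this in each framed rectangle to the fields supported in $J$ and the fields $Dv$ with $v\in U$ supported in the rectangle. Only finitely many local configurations occur, so the constant is uniform. Hence $z$ is within $C\tau$ of $DU\cap\mathbb R^J=\ker\Pi_{JJ}$. ∎

Fix $\eta\in(0,1)$. Put $R_0=(\ln N)^3$, $\ell_0=\lceil3/\eta\rceil$ and $G_{if}=\sum_{j\in J(\{f\})}|\Gamma_{ij}|$. Call a set $B$ of springs *sparse* if:

- joining its springs at distance at most $R_0$ produces clusters of at most $\ell_0$ springs;
- for every element $i$, the sum of $G_{if}$ over $f\in B$ with $d(i,f)>R_0/2$ is at most $1/\ln N$.

Subsets of sparse sets are sparse.

**Lemma 3.**

*(a) A set containing each spring independently with probability at most $N^{-\eta}$ is sparse with probability at least $1-1/N$.*

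*(b) There is $K=K(\eta)\ge1$ such that, for sparse $B\subset B'$,*

$$|g_e(B')|\le K,\qquad \sum_{e\notin B'}|g_e(B')-g_e(B)|\le C\ln N\,|B'\setminus B|.$$

*(c) Let $B$ be sparse and $e\notin B$. If no spring of $B$ is within $R_0$ of $e$, then $g_e(B)=g_e+O(1/\ln N)$. If $f\in B$ is within $R_0$ of $e$ and no other spring of $B$ is within $2R_0$ of $f$, then $g_e(B)=g_e(\{f\})+O(1/\ln N)$.*

*Proof.* (a) A cluster that is too large has probability at most $N(CR_0^2)^{\ell_0}N^{-\eta(\ell_0+1)}=o(1/N)$. By Lemma 1, each sum in the second condition has independent terms at most $C/R_0$ and mean at most $CN^{-\eta}\ln N$. The exponential Markov inequality, with parameter $cR_0$, bounds its probability of exceeding $1/\ln N$ by $2e^{-c\ln^2N}$. Now sum over $i$.

(b) For a sparse set, write $\Pi_{JJ}=A-S$, where $A$ keeps the blocks within clusters. In both the $\ell^1$ and $\ell^\infty$ operator norms, $\|S\|\le1/\ln N$, and the pseudoinverse satisfies $\|A^+\|\le C$ by Lemma 2.

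If $Az=0$, then $\Pi z=0$, block by block, and so $Sz=0$. Thus the range of $A$ contains the range of $S$. It also contains $\psi_J$ for every $\psi$ in the range of $\Pi$. Consequently $\Pi_{JJ}q=\psi_J$ is solved by

$$q=\sum_{j\ge0}(A^+S)^jA^+\psi_J, \tag{3}$$

and $\|q\|\le C\|\psi_J\|$ in both norms.

With $\psi=\sigma^0$ we get $|\sigma_i(B)-\sigma_i^0|\le C\sum_{f\in B}G_{if}$ for $i\notin J$. The springs of $B$ within $R_0/2$ of $i$ lie in one cluster, so this sum is at most $5\ell_0+1$. This proves the first bound.

Next take $J'=J(B')$ and $\psi=\sigma(B)$ in Eq. (3), and call the solution $q'$. Then $\sigma(B')=\sigma(B)-\Pi q'$. The vector $\psi_{J'}$ has at most $5|B'\setminus B|$ nonzero entries, all bounded. Lemma 1 gives the second bound.

(c) By Eq. (3), $q=A^+\sigma_J^0+O(1/\ln N)$ entrywise. On a cluster $\{f\}$, the leading term is the solution for $f$ alone. Distant springs contribute $O(1/\ln N)$ by sparseness. ∎

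### 2.4 The burst count

Without interactions, the number of hits would be $\tilde n(\epsilon)=\#\{e:0<t_e\le\epsilon g_e\}$. Define

$$b(\epsilon)=\sum_eF(\epsilon g_e^+),\qquad \mu(\epsilon)=\mathbb E\tilde n=b-NF(0),\qquad \rho(\epsilon)=F(K\epsilon)+\sup_{0<x\le K\epsilon}xp(x).$$

Let $\mathcal W=\{e:t_e\le K\epsilon\}$, and let $\mathcal G$ be the event that $\mathcal W$ is sparse. On $\mathcal G$, induction with Lemma 3(b) shows that the broken set stays inside $\mathcal W$ up to strain $\epsilon$.

**Proposition 1.** *If $\rho\le N^{-\eta}$, then $\mathbb P(\mathcal G)\ge1-1/N$ and*

$$\mathbb E\big[\,|n-\tilde n|;\mathcal G\,\big]\le C\rho\,b\ln N,$$

*where $C$ does not depend on $F$ or $\epsilon$.*

*Proof.* The first claim is Lemma 3(a). For the second we use a leave-one-out argument. For each $e$, repeat the test with $t_e=\infty$, and call this *run $e$*. It agrees with the true test until $e$ fails.

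If $\mathcal W\setminus\{e\}$ is sparse, let $V_e$ be the total variation of $g_e(B)$ in run $e$, from $B=\emptyset$ up to strain $\epsilon$. Otherwise put $V_e=0$. Then $V_e$ is independent of $t_e$. On $\mathcal G\cap\{e\notin\mathcal W\}$, run $e$ is the true test. Summing Lemma 3(b) over successive removals gives

$$(1-\rho)\sum_e\mathbb EV_e\le\mathbb E\sum_{e\notin\mathcal W}V_e\le C\ln N\;\mathbb E\big[|B(\epsilon)|;\mathcal G\big], \tag{4}$$

where $B(\epsilon)$ is the broken set at strain $\epsilon$.

Call a spring with $t_e>0$ *irregular* in either of two cases:

1. It fails by strain $\epsilon$ but is not an initiator.
2. Exactly one of "$e$ fails by strain $\epsilon$" and "$t_e\le\epsilon g_e$" holds.

On $\mathcal G$, case 1 requires $t_e\in(\epsilon'g_e(B),\epsilon'g_e(B')]$ for consecutive broken sets $B,B'$ of run $e$, at a strain $\epsilon'\le\epsilon$. Case 2 requires $|t_e-\epsilon g_e|\le\epsilon V_e$. Both require $t_e\le K\epsilon$.

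Condition on all other thresholds. If $V_e>g_*/2$, the probability of these requirements is at most $\rho\le C\rho V_e$. If $V_e\le g_*/2$ and $g_e<0$, it is zero. In the remaining case the strain factors exceed or equal $g_*/2$. The bound $F(x')-F(x)\le\rho\ln(x'/x)$, valid for $0<x<x'\le K\epsilon$, then gives $C\rho V_e$ again.

Let $Z$ be the number of irregular springs. We have $|B(\epsilon)|\le\#\{e:t_e\le\epsilon g_e^+\}+Z$, so Eq. (4) yields

$$\mathbb E[Z;\mathcal G]\le C\rho\ln N\,\big(b+\mathbb E[Z;\mathcal G]\big).$$

Since $\rho\ln N\to0$ and $|n-\tilde n|\le Z$, the claim follows. ∎

The count $\tilde n$ is a sum of independent indicators. The Chebyshev and Markov inequalities therefore give, for $1\le M\le N$,

$$\mathbb P\Big(|n-\mu|>M\big[\sqrt b+\rho\,b\ln N\big]\Big)\le C/M. \tag{5}$$

## 3. Results and Discussion

We first examine how records depend on disorder and size. We then construct the estimators and bound the accuracy that any method can reach.

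### 3.1 Parametric dependence of records

A record is a burst larger than all earlier ones. Let $T_k$ be the strain of the first burst with at least $k$ springs.

**Theorem 1.** *Let $F\in\mathcal F$ with $m\ge1$, and fix $k\ge1$ and $\delta>0$. W.h.p. the $k$-th record has size exactly $k$, occurs at $T_k$, and satisfies*

$$N^{-1/(mk)-\delta}\le T_k/\lambda\le N^{-1/(mk)+\delta}.$$

The upper bound needs one failure to overload arbitrarily many springs.

**Lemma 4.** *For each $k$ there are $R,\theta>0$ with the following property. Every vertical spring $f$ at distance at least $L/4$ from the boundary has, within distance $R$, $k-1$ other vertical or diagonal springs $e$ with $g_e(\{f\})\ge(1+\theta)g_e$.*

*Proof.* Suppose not. Take counterexamples with $L,R\to\infty$ and $\theta\to0$, centred at $f$. By Lemma 2, $q=\Pi_{JJ}^+\sigma_J^0$ is bounded, where $J=J(\{f\})$. Along a subsequence, $q$ converges and $\Gamma q$ converges entrywise to $Du$ for a displacement $u$ of $\mathbb Z^2$. In this limit only finitely many vertical or diagonal springs have positive elongation.

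By Lemma 1, the energy of $u$ beyond distance $R$ is $O(R^{-2})$. Apply Korn's inequality on overlapping dyadic annuli. The rotations on successive annuli differ by $O(R^{-2})$, so they converge. After subtracting the limiting rotation, $\|\nabla u\|=O(1/R)$ on the annulus of radius $R$. Cauchy–Schwarz along lattice paths bounds the oscillation of $u$ there by $O(R^{-1/2})$. Hence $u$ tends to a constant, which we take to be zero.

The elongations along each vertical or diagonal lattice line therefore sum to zero. On all but finitely many of these lines none is positive, so all vanish, and so does the component of $u$ along the line. All but finitely many nodes lie on two such lines of different directions. Thus $u$ has finite support.

Test the force balance $\langle Du-q,Dv\rangle=0$ with a finitely supported $v$ equal to $u^0$ on a large box. This gives $\langle q,\sigma^0\rangle=\langle Du,\sigma^0\rangle=0$. But $\langle q,\sigma^0\rangle\ge\|\sigma_J^0\|^2>0$, because the eigenvalues of $\Pi_{JJ}$ are at most one. This is a contradiction. ∎

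*Proof of Theorem 1.* Take $\lambda=1$, $\delta\le1/(4mk)$ and $\eta=1/(2k)$.

For the lower bound, let $\epsilon=N^{-1/(mk)-\delta}$. Then $\rho\asymp\epsilon^m$, and $p\le C\rho/\epsilon$ on $(0,K\epsilon]$ because $m\ge1$. Given the history, the thresholds of intact springs are independent, each conditioned only to exceed the largest strain it has withstood.

Suppose fewer than $k$ springs have just been removed and the broken set is sparse. By Lemma 3(b), the number removed next is a sum of independent indicators with mean at most $\alpha=C\rho\ln N$. It is at least $j$ with probability at most $\alpha^j$. Sum over the finitely many ways of adding $k-1$ springs to an initiator. A burst then reaches size $k$ through sparse sets with conditional probability at most $C\alpha^{k-1}$.

The expected number of bursts that start from sparse sets by strain $\epsilon$ is at most $\mathbb E|\mathcal W|\le N\rho$. Hence

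$$\mathbb P(T_k\le\epsilon)\le1/N+CN\rho\,\alpha^{k-1}\to0.$$

For the upper bound, let $\epsilon=2x=N^{-1/(mk)+\delta}$. Choose $\beta>1$ with $\beta^3<\min(1+\theta,2)$. Select $cN/R_0^2$ vertical springs as in Lemma 4, more than $4R_0$ apart. Call such a spring $f$ *primed* if:

- $t_f\in[x,\beta x]$;
- each of its $k-1$ partners from Lemma 4 has $t_e/g_e\in[\beta^2x,\beta^3x]$;
- no other spring within $2R_0$ of $f$ lies in $\mathcal W$.

These events are independent, each with probability at least $cx^{mk}\ge cN^{-1+mk\delta}$. So w.h.p. some $f$ is primed and $\mathcal G$ holds.

By Lemma 3(c), the $k$ springs keep strain factors $g_e[1+o(1)]$ until one of them fails. Therefore $f$ fails first, at a strain between $x[1-o(1)]$ and $\beta x[1+o(1)]<\epsilon$. Each partner then carries at least $xg_e[1+\theta-o(1)]>t_e$ and fails in the same burst. Thus $T_k\le\epsilon$.

Applying both bounds for ranks $1,\dots,k+1$ with small $\delta$ gives $T_1<\dots<T_{k+1}$ w.h.p. The first $k$ records therefore have sizes $1,\dots,k$. ∎

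To leading order, the logarithms of the early record strains and waiting times depend on $N$ and $m$ only through $(\ln N)/m$. Replacing $(N,m)$ by $(N^2,2m)$ leaves them unchanged. This is an exact counterpart of the coupling seen numerically in Ref. [13].

The waiting times also increase w.h.p. through any fixed number of ranks. Under continuous loading, the rank of the longest wait thus diverges as the lattice is refined, and is not a material constant. The nearly size-independent peak reported in Ref. [12] refers to mean waiting times at fixed strain increments and $L\le200$.

### 3.2 Estimation of the disorder parameter

Define

$$\hat m_k=\frac{\ln2}{\ln(\epsilon_{2k}/\epsilon_k)}. \tag{6}$$

At constant loading rate, $\epsilon_{2k}/\epsilon_k$ is a ratio of two arrival times. The formula contains no amplitudes, elastic constants or lattice size.

**Theorem 2.** *Let $F\in\mathcal F$ with any $m>0$. Fix $\delta\in(0,1)$, let $k\le N^{1-\delta}$, and put $\zeta=k^{-1/2}+(k/N)\ln N$.*

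*(a) For $1\le M\le c/\zeta$, with probability at least $1-C/M$ the $2k$-th burst occurs and $|\hat m_k-m|\le CM\zeta$. The constants are uniform over $\mathcal F$ for $m$ in a compact subset of $(0,\infty)$. In particular, $k\asymp(N/\ln N)^{2/3}$ gives an error $O((\ln N/N)^{1/3})$ in probability.*

*(b) If $k\to\infty$ and $k=o((N/\ln N)^{2/3})$, then $\sqrt k\,(\hat m_k/m-1)$ converges in law to a centred normal variable of variance $1/(2\ln^22)$.*

*(c) Let $n_{\rm tot}$ be the number of bursts in the whole test, and let $\hat k$ be the largest power of two not exceeding $n_{\rm tot}^{2/3}$. Then $|\hat m_{\hat k}-m|\le N^{-1/3+\delta}$ w.h.p.*

*Proof.* Take $\eta=\delta/2$. Measure the loading by

$$v=(\epsilon/\lambda)^m\sum_e(g_e^+)^m,$$

where the sum is of order $N$. Let $v_j$ be the value of $v$ at the $j$-th burst. For $v\le3k$, Eq. (2) gives $b=\mu=v[1+O(k/N)]$ and $\rho\le Ck/N\le N^{-\eta}$. Moreover,

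$$m/\hat m_k=\log_2(v_{2k}/v_k). \tag{7}$$

(a) Apply Eq. (5) at the four points $v=j(1\pm C'M\zeta)$, with $j=k,2k$. With probability at least $1-C/M$, we have $|n-v|\le CMk\zeta$ at all four. For $C'$ large, it follows that $n<j$ at the lower point and $n\ge j$ at the upper one. Hence $v_j=j[1+O(M\zeta)]$, and Eq. (7) gives the claim.

(b) Consider $v=k+x_1\sqrt k$ and $v=2k+x_2\sqrt k$, with $x_1,x_2$ fixed. At these points Proposition 1 gives $n-\tilde n=o(\sqrt k)$ in probability, and $\mu=v+o(\sqrt k)$. The two values of $\tilde n$ form a sum of independent bounded vectors, with covariance asymptotic to $k\Sigma$, where

$$\Sigma=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$

Since $\{v_j\le v\}=\{n\ge j\}$, the central limit theorem shows that $(v_k-k,v_{2k}-2k)/\sqrt k$ converges to a centred normal vector $(X_1,X_2)$ with covariance $\Sigma$. By Eq. (7), the required limit is $(X_1-X_2/2)/\ln2$. Its variance is $1/(2\ln^22)$.

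(c) Always $n_{\rm tot}\le N$, and by (a) $n_{\rm tot}\ge N^{1-\delta}$ w.h.p. So $\hat k$ is w.h.p. one of $O(\ln N)$ powers of two between $N^{2(1-\delta)/3}/2$ and $N^{2/3}$. Each has $\zeta\le CN^{-1/3+\delta/3}$. Apply (a) to all of them with $M=\ln^2N$ and take a union bound. ∎

Part (b) gives a single specimen an asymptotic relative standard error of about $1.02/\sqrt k$. Part (c) shows that $N$ is not needed even to choose $k$.

### 3.3 Optimality of the estimate

The AE sequence is a function of the thresholds. The following bound thus covers every method based on amplitudes, records, stress curves or crack paths. Its proof is the two-point argument of Ref. [15], written for our class.

**Theorem 3.** *Let $m>0$ and $h=(2N)^{-1/3}$. There are two laws in $\mathcal F$, with exponents $m$ and $m(1+h)$, such that any estimator based on all $N$ thresholds errs by at least $mh/2$ with probability at least $1/4$ under one of them.*

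*Proof.* Put $s=t^m$. Under the first law, $s$ is uniform on $(0,1]$. Under the second, its density is $(1+h)(s/h)^h$ on $(0,h]$ and $1$ on $(h,1]$.

For the second law, define $m'=m(1+h)$ and $\lambda'<1$ by $(t/\lambda')^{m'}=s(s/h)^h$. The remainder in Eq. (2) vanishes for $s\le h$. For $s>h$,

$$|r|\le\ln(1+h)+h\ln(s/h)\le s\le(t/\lambda')^{m'}.$$

So both laws lie in $\mathcal F$. Their $\chi^2$ divergence is $h^3/(1+2h)$, so the relative entropy for $N$ thresholds is at most $Nh^3=1/2$. By Pinsker's inequality the total variation distance is at most $1/2$. The two error probabilities therefore sum to at least $1/2$. ∎

Over $\mathcal F$, two arrival times are thus as accurate as testing every spring separately, up to a factor $O((\ln N)^{1/3})$.

### 3.4 Normally distributed thresholds

Now let $F(x)=\Phi\big((x-\bar\epsilon)/(\Delta\bar\epsilon)\big)$ as in Ref. [13], where $\Phi$ is the standard normal distribution function. We consider

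$$\Delta^2=\frac1{2\gamma\ln N},\qquad 0<\gamma\le1\text{ fixed},$$

so that a fraction $N^{-\gamma+o(1)}$ of the springs is broken initially. The values $N\approx4.3\times10^4$ and $\Delta=0.275$ of Ref. [13] correspond to $\gamma\approx0.6$.

Choose a strain $\epsilon_0$, and solve

$$n(j\epsilon_0)=a\,\Phi(j\omega-z),\qquad j=1,2,3, \tag{8}$$

for $a>0$, $\omega>0$ and $z$. Set $\hat\Delta=1/z$. Neither $N$ nor $\bar\epsilon$ enters these equations.

**Theorem 4.** *Let $\epsilon_0=\xi\bar\epsilon$ with fixed $0<\xi\le1/(9K)$, where $K=K(\gamma/4)$. There is $c>0$ such that, w.h.p., Eq. (8) has a unique solution and $|\hat\Delta/\Delta-1|\le N^{-c}$.*

*Proof.* For fixed $x\in[0,1)$ we have $F(x\bar\epsilon)=N^{-\gamma(1-x)^2+o(1)}$. Since $3K\xi\le1/3$, we also have $\rho(3\epsilon_0)\le N^{-4\gamma/9+o(1)}\le N^{-\gamma/4}$.

Let $N_v\asymp N$ be the number of vertical springs. All other springs have $g_e^+<1$. Hence both $b(j\epsilon_0)$ and $\mu(j\epsilon_0)$ equal $N_vF(j\epsilon_0)[1+O(N^{-c})]$, which exceeds $N^c$. After decreasing $c$, Eq. (5) gives, w.h.p.,

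$$\ln n(j\epsilon_0)=\ln N_v+\ln\Phi\big((j\xi-1)/\Delta\big)+O(N^{-c}). \tag{9}$$

Eliminate $a$ by taking differences of logarithms in Eq. (8), and put $X=\Delta\omega$ and $Y=\Delta z$. This leaves the two functions

$$\Delta^2\left[\ln\Phi\Big(\frac{(j+1)X-Y}{\Delta}\Big)-\ln\Phi\Big(\frac{jX-Y}{\Delta}\Big)\right],\qquad j=1,2.$$

As $x\to-\infty$, $(\ln\Phi)'(x)=-x+O(1/|x|)$. Near $(X,Y)=(\xi,1)$, these functions therefore converge in $C^1$ to $XY-(j+\tfrac12)X^2$. The limiting Jacobian has modulus $2X^2\ne0$, so the local inverses exist on a fixed neighbourhood and are uniformly Lipschitz. Equation (9) then yields a solution with $Y=1+O(N^{-c})$, and $\hat\Delta/\Delta=1/Y$.

If there were two solutions, the difference of the curves $x\mapsto a\Phi(x\omega-z)$ would vanish at $-\infty,1,2,3$. Its derivative would have three zeros. But two distinct Gaussian curves meet at most twice, because the logarithm of their ratio is a polynomial of degree at most two. ∎

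## 4. Conclusion

We have shown that the disorder of a two-dimensional random spring network can be recovered from AE arrival times, with no amplitude calibration and no knowledge of the lattice size. For power-law tails the estimate has asymptotic error bars, and its rate is optimal over $\mathcal F$ up to a logarithm. For normal thresholds of width $\Delta\asymp(\ln N)^{-1/2}$, three counts suffice. The early records, by contrast, depend to leading order on the combination $(\ln N)/m$.

The theorems assume independent thresholds, linear springs, continuous loading and detection of every burst. The hardening law of Ref. [13] does not affect the counts used as long as $K\epsilon$ stays below the elastic limit, which holds for large $N$ in Theorems 1 and 2. We have not evaluated the constants, and we report no simulations or experiments. How the estimators perform at $N\approx4\times10^4$, or when a detection threshold removes weak hits, remains to be tested.

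## References

1. L. Monette and M. P. Anderson, Modelling Simul. Mater. Sci. Eng. **2**, 53 (1994).
2. S. Zapperi, P. Ray, H. E. Stanley and A. Vespignani, Phys. Rev. Lett. **78**, 1408 (1997).
3. P. K. V. V. Nukala, S. Zapperi and S. Šimunović, *Statistical properties of fracture in a random spring model*, arXiv:cond-mat/0502101.
4. A. Shekhawat, S. Zapperi and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).
5. A. Cowking et al., J. Mater. Sci. **26**, 1301 (1991).
6. *Predicting compressive stress–strain curves of structural adobe cubes based on Acoustic Emission (AE) hits and Weibull distribution*, Int. J. Struct. Integr. (2019), doi:10.1108/IJSI-11-2018-0082.
7. M. Chouzouris, L. de Waal, A. Sanner, A. Lingua, D. S. Kammer and M. A. Dias, *How geometry tames disorder in lattice fracture*, arXiv:2602.09737.
8. S. Papanikolaou, *Learning local, quenched disorder in plasticity and other crackling noise phenomena*, arXiv:1803.03603.
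9. M. Barthelemy, R. da Silveira and H. Orland, *The random fuse network as a dipolar magnet*, arXiv:cond-mat/0106012.
10. G. Pál et al., *Record breaking bursts during the compressive failure of porous materials*, arXiv:1604.01666.
11. V. Kádár, G. Pál and F. Kun, *Record statistics of bursts signals the onset of acceleration towards failure*, arXiv:2010.11624.
12. S. Senapati, S. Roy, A. Banerjee and R. Rajesh, *Record statistics based prediction of fracture in the random spring network model*, arXiv:2312.01158.
13. S. Senapati, A. Banerjee and R. Rajesh, *Acoustic emission data based modelling of fracture of glassy polymer*, arXiv:2312.16910.
14. J. Pickands III, Ann. Statist. **3**, 119 (1975).
15. P. Hall and A. H. Welsh, Ann. Statist. **12**, 1079 (1984).
16. R. L. Smith, Proc. R. Soc. Lond. A **372**, 539 (1980); S. B. Batdorf, J. Reinf. Plast. Compos. **1**, 153 (1982).
17. O. A. Oleinik, A. S. Shamaev and G. A. Yosifian, *Mathematical Problems in Elasticity and Homogenization* (North-Holland, 1992), Ch. I.
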